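\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\x}{\underline{x}}
\newcommand{\y}{\underline{y}}
\newcommand{\z}{\underline{z}}
\def\al{\alpha}
\def\Ga{\Gamma}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\Lb{\overline{L}}

\begin{document}

\title{The least balanced graphs for the Shannon and R\'enyi entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Perron vector of a connected graph defines a probability distribution on its vertices. Csikv\'ari and Harangi proved that, among connected graphs of order $n\ge 6$, the R\'enyi entropy of order $2$ of this distribution is smallest for $K_4$ with a pendant path. They suggested that the same graph minimizes the Shannon entropy. We prove this, and show that it is the unique minimizer for every R\'enyi order between $1/2$ and $2$. In the same range, $K_q$ with a pendant path is the unique minimizer among graphs with largest eigenvalue at least $q-1$, for every $q\ge5$.

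For each order below $1/2$ and all large $n$, we show that the minimizers are still cliques with a pendant path. The clique is larger than $K_4$ when the order is at most $0.41$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite connected simple graph, let $\la_G$ be the largest eigenvalue of its adjacency matrix, and let $\x$ be a corresponding positive eigenvector (the Perron vector). After normalization $\x$ is a probability distribution on the vertices. The smaller its entropy, the less balanced we consider $G$ to be.

\begin{Def}
For a positive vector $\y$ put $p_i=y_i/\sum_jy_j$ and
\[ \Ga_\al(\y):=\Big(\sum_i p_i^\al\Big)^{1/(1-\al)}\quad(\al>0,\ \al\ne1),\qquad
\Ga_1(\y):=\exp\Big(-\sum_ip_i\log p_i\Big). \]
We write $\Ga_\al(G):=\Ga_\al(\x)$.
\end{Def}

Thus $\log\Ga_\al$ is the R\'enyi entropy of order $\al$, and $\log\Ga_1$ is the Shannon entropy. The quantity $\Ga_2(G)=\|\x\|_1^2/\|\x\|_2^2$ is the \emph{effective order} of Csikv\'ari and Harangi \cite{CH}.

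The \emph{kite} $L_q=K_q+P_{n-q}$ is obtained by joining a vertex of $K_q$ to an end of a path on $n-q$ further vertices. The main theorem of \cite{CH} confirms a conjecture of R\"ucker, R\"ucker and Gutman \cite{RRG}: for $n\ge6$, the kite $L_4$ minimizes $\Ga_2$ among connected $n$-vertex graphs. In \cite[Section 1.1]{CH} it is suggested that $L_4$ also minimizes the Shannon entropy. This is the case $\al=1$ of our first result.

\begin{Thm}\label{thm:main}
Let $n\ge6$ and $1/2\le\al\le2$. Then $K_4+P_{n-4}$ is the unique minimizer of $\Ga_\al$ among connected $n$-vertex graphs.
\end{Thm}

The larger kites are extremal as well. For $\al=2$ the next theorem complements the bound $\Ga_2(G)\ge\la_G+1$ of \cite[Lemma 2.1]{CH} with one that is attained for every $n$.

\begin{Thm}\label{thm:q}
Let $n\ge q\ge5$ and $1/2\le\al\le2$. Then $K_q+P_{n-q}$ is the unique minimizer of $\Ga_\al$ among connected $n$-vertex graphs with $\la_G\ge q-1$.
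\end{Thm}

By Wilf's bound $\chi(G)\le\la_G+1$ \cite{Wilf}, the same kite is the unique minimizer among connected graphs with chromatic number, or clique number, at least $q$.

For smaller $\al$ the optimal clique changes, but the shape of the minimizer does not.

\begin{Thm}\label{thm:small}
Let $0<\al<1/2$ and let $n$ be sufficiently large in terms of $\al$. Then every minimizer of $\Ga_\al$ among connected $n$-vertex graphs is a kite $K_q+P_{n-q}$ with $q\ge4$. If $\al\le0.41$, then $q\ge5$.
\end{Thm}

\begin{Rem}
For large $n$, then, all minimizers are kites throughout $0<\al\le2$. We do not know whether Theorem~\ref{thm:small} holds for every $n\ge6$, and we do not settle the orders $\al>2$. Some upper limit on $\al$ is necessary. Attach a long path to a vertex of degree $3$ of $K_4$ minus an edge. Then $\Ga_9$ tends to about $4.64$, whereas the limits for $L_3$ and $L_4$ are about $4.91$ and $4.66$, and $\Ga_9(L_q)\ge5$ for $q\ge5$.
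\end{Rem}

\subsection{Background}
The numbers $\Ga_\al$ are known in ecology as Hill numbers \cite{Hill}. Kites solve several related problems. Stevanovi\'c and Hansen \cite{SH} proved that they minimize $\la_G$ for given order and clique number. Cioab\u{a} and Gregory \cite{CG} conjectured that a kite maximizes the ratio of the largest and smallest entries of $\x$. This was proved for large $n$ by Tait and Tobin \cite{TT}, and for $n\ge5000$ by Liu and He \cite{LH}.

Theorems~\ref{thm:main} and~\ref{thm:small} use the following computer-assisted results. Theorem~\ref{thm:q} does not.

\begin{Thm}[{Csikv\'ari and Harangi \cite[Theorem 1.7 and Section 9]{CH}}]\label{thm:CH}
Let $G$ be a connected graph on $n$ vertices.
\begin{enumerate}[(a)]
\item If $n\ge7$ and $\Ga_2(G)<5.25$, then a vertex $o$ with largest Perron entry lies in a $4$-clique $C$, exactly one edge leaves $C$, and this edge is incident to $o$. There is one exception, which has $n=7$ and $\Ga_2(G)>5.18$.
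\item For $n=6$, exactly four graphs other than $L_4$ have $\Ga_2(G)<(5+3\sqrt3)/2\approx5.098$.
\end{enumerate}
\end{Thm}

\subsection{Our approach}
The method of \cite{CH} expresses $\Ga_2$ as a ratio of quadratic forms, which is not available for other orders. We use majorization instead. We show that the sorted Perron vector of a connected graph never decays faster than an eigenvector does along a pendant path. This limits how often its partial sums can cross those of a kite-shaped vector. When there are few crossings, an inequality at one or two orders extends to an interval of orders. For a single crossing this principle is known from the theory of income inequality; see Atkinson \cite{Atk} and Shorrocks and Foster \cite{SF}.

Theorems~\ref{thm:main} and~\ref{thm:q} are thereby reduced to estimates at $\al=2$ and $\al=1/2$. For Theorem~\ref{thm:small} we also interpolate between two consecutive kites. Apart from Theorem~\ref{thm:CH}, the numerical work consists of evaluations that can be repeated with a calculator.

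\subsection{Notations}
We write $|\y|$ for the sum of the entries of $\y$, and $1^q$ for $q$ entries equal to $1$. For $\mu>2$ let $t(\mu)>1$ solve $t+1/t=\mu$. We abbreviate $\la_G$ to $\la$ and label the vertices so that $x_1\ge\dots\ge x_n$.

Given $4\le q<n$, we call $U=\{1,\dots,q\}$ the \emph{head} and $W=\{q+1,\dots,n\}$ the \emph{tail}. Unless stated otherwise, $\x$ is scaled so that its sum over $U$ is $q$, and
\[ N:=n-q,\qquad \eps:=\la-q+1,\qquad R:=\sum_{w\in W}x_w. \]
For $w\in W$ let $d_w$ be the number of its neighbors in $U$. By $\Lb_q$ we denote the Perron vector of $L_q$ with each clique entry replaced by their average.

\subsection*{Organization of the paper}
Sections~\ref{sec:basic} and~\ref{sec:tail} contain the comparison tools. Section~\ref{sec:bridge} treats the graphs closest to a kite. Sections~\ref{sec:large} and~\ref{sec:four} deal with $q\ge5$ and $q=4$, and Section~\ref{sec:small} with $\al<1/2$. The theorems are deduced in Section~\ref{sec:end}.

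\section{Basic comparison results}\label{sec:basic}

Recall that $\Ga_\al(\y)$ is nonincreasing in $\al$ and is at least $|\y|/\max_i y_i$. The eigenvalue equation at vertex $1$ therefore gives
\begin{equation}\label{eq:top}
\Ga_\al(G)\ge|\x|/x_1\ge\la+1.
\end{equation}

Given positive vectors $\y,\z$ of the same length, sort both in decreasing order, normalize them to have sum $1$, and put $\Delta_k(\y,\z)=\sum_{i\le k}(z_i-y_i)$. We write $\y\prec\z$ if every $\Delta_k$ is nonnegative. In that case $\Ga_\al(\y)\ge\Ga_\al(\z)$ for all $\al$, strictly unless every $\Delta_k$ vanishes. For instance, $\Ga_\al(\Lb_q)>\Ga_\al(L_q)$.

\begin{Lemma}[Crossing lemma]\label{lem:cross}
Consider the signs of $\Delta_1,\Delta_2,\dots$ and the inequality $\Ga_\al(\y)\ge\Ga_\al(\z)$.
\begin{enumerate}[(a)]
\item If there is no subsequence $+,-$ and the inequality holds at $\al=b$, then it holds for $0<\al\le b$.
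\item If there is no subsequence $-,+$ and it holds at $\al=a$, then it holds for $\al\ge a$.
\item If there is no subsequence $+,-,+$ and it holds at $a$ and at $b>a$, then it holds on $[a,b]$.
\end{enumerate}
The same statements are true for the strict inequality.
\end{Lemma}

\begin{proof}
Let $Y_k,Z_k$ be the partial sums of the sorted, normalized vectors, and let
\[ \Phi(u)=\sum_i(z_i-u)_+-\sum_i(y_i-u)_+=\max_k(Z_k-ku)-\max_k(Y_k-ku). \]
We have $\int_0^\infty f''\Phi=\sum f(z_i)-\sum f(y_i)$ for smooth $f$. Hence $I_\al=\int_0^\infty u^{\al-2}\Phi(u)\,du$ has the sign of $\Ga_\al(\y)-\Ga_\al(\z)$.

When $\Phi(u)\neq0$, let $k(u)$ attain the larger of the two maxima. Then $\Delta_{k(u)}$ has the sign of $\Phi(u)$. If $\Phi(u)>0>\Phi(u')$, then for $k=k(u)$ and $k'=k(u')$ we have
\[ Z_k-ku>Y_{k'}-k'u,\qquad Y_{k'}-k'u'>Z_k-ku'. \]
Adding these gives $(k-k')(u'-u)>0$. So every alternating sign sequence of $\Phi$ occurs, reversed, among the $\Delta_k$.

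In (a) there is thus a $u_0>0$ with $\Phi\ge0$ before $u_0$ and $\Phi\le0$ after it, and $I_\al\ge u_0^{\al-b}I_b$. Similarly, in (b) we get $I_\al\ge u_0^{\al-a}I_a$. In (c), $\Phi$ is nonnegative on some interval $[u_1,u_2]$ and nonpositive outside it. Since $u^{\al-b}$ is a concave power of $u^{a-b}$, a secant line provides $A,B\ge0$, not both zero, such that $u^{\al-b}-Au^{a-b}-B$ has the same sign behavior. Hence $I_\al\ge AI_a+BI_b$.
\end{proof}

We also use the following consequence of summation by parts. If the summable sequence $c_1,c_2,\dots$ has no sign subsequence $-,+$, and $a_1\ge a_2\ge\dots\ge0$, then
\begin{equation}\label{eq:abel}
\sum_{i\ge1}a_ic_i\ge a_1\min\Big(c_1,\sum_{i\ge1}c_i\Big).
\end{equation}

\section{Bounding via pendant paths}\label{sec:tail}

Let $\mu\ge3$ and $t=t(\mu)>2.618$. Put $g_0=m_0=0$ and
\[ g_j=\frac1{\mu-g_{j-1}},\qquad m_j=g_j(1+m_{j-1}). \]
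These are the first entry and the total weight of a $\mu$-eigenvector on a pendant path of $j$ vertices attached to a vertex of weight $1$. Both decrease with $\mu$. For $j\ge1$ we have $1/\mu\le g_j\le m_j<1/(t-1)<2/\mu$, so both sequences are strictly subadditive.

\begin{Def}
The \emph{path profile} is the vector
\[ \pi(\mu)=(\pi_0,\dots,\pi_{N-1})=(1,\ g_{N-1},\ g_{N-1}g_{N-2},\ \dots). \]
We have $|\pi|=1+m_{N-1}<t/(t-1)$, and we put $\rho(\mu)=\pi/|\pi|$ and $\sigma(\mu)=\sum_i\rho_i^2$.
\end{Def}

Solving the recurrence gives
\begin{equation}\label{eq:omega}
\pi_i=t^{-i}\omega_i,\qquad \omega_i=\omega_i(t)=\frac{1-t^{-2(N-i)}}{1-t^{-2N}},
\end{equation}
and we set $\omega_i=0$ for $i\ge N$. Here $\omega_i$ is nonincreasing in $i$ and nondecreasing in $t$. In particular $\pi_{i+1}\le\pi_i/t$, so $\rho$ majorizes the geometric distribution with ratio $1/t$, and
\begin{equation}\label{eq:sigma}
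\frac{t-1}{t+1}\le\sigma\le\frac1{(1-t^{-2})|\pi|^2}.
\end{equation}
Also $0\le-\partial_\mu\log\pi_i\le i/(t-1/t)$. Writing $\sum_i i\pi_i^\al=\sum_{j\ge1}\sum_{i\ge j}\pi_i^\al$, we obtain
\begin{equation}\label{eq:der}
-\sum_i\pi_i^\al\,\partial_\mu\log\pi_i\le\frac1{(t-1/t)(1-t^{-\al})}\sum_{i\ge1}\pi_i^\al .
\end{equation}
For $\al=1$ this gives $|\partial_\mu m_j|\le0.73\,m_j$.

As in \cite{CH}, we describe weights by means of the resolvent.

\begin{Lemma}\label{lem:res}
Let $H$ be a connected graph on $j$ vertices, let $\mu\ge3$ with $\mu>\la_H$, and let $B=(\mu I-A_H)^{-1}$. For every vertex $w$,
\[ B_{ww}\ge g_j,\qquad \sum_vB_{vw}\ge(1+m_{j-1})B_{ww}\ge m_j. \]
Moreover, $B_{ww}=g_j$ exactly when $H$ is a path with end $w$.
\end{Lemma}

\begin{proof}
We use induction on $j$. Let $f$ be the column of $B$ at $w$, so that $\mu f_w=1+\sum_{v\sim w}f_v$. In each component $C$ of $H-w$ pick a neighbor $v$ of $w$. Then $(\mu I-A_C)f|_C\ge f_we_v$. As the resolvent is nonnegative, $f_v\ge g_{|C|}f_w$ and $\sum_{u\in C}f_u\ge m_{|C|}f_w$. Subadditivity gives both inequalities. Equality in the first forces $w$ to have at most one neighbor, and equality to hold in $H-w$.
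\end{proof}

The next lemma is our main tool.

\begin{Lemma}\label{lem:tail}
Let $\mu\ge\max(3,\la)$, and let $\z$ be a positive vector of length $n$ whose last $N$ entries are proportional to $\pi(\mu)$. Then
\begin{equation}\label{eq:ratio}
\sum_{i>k}x_i\Big/\sum_{i>k}z_i\quad\text{is nondecreasing for } q\le k<n.
\end{equation}
Consequently:
\begin{enumerate}[(a)]
\item If $\sum_{i\le k}x_i/|\x|\le\sum_{i\le k}z_i/|\z|$ for all $k\le q$, then $\x\prec\z$.
\item If $\z=(1^q,b\pi(\mu))$ with $b\le1$, and $\Ga_\beta(G)\ge\Ga_\beta(\z)$, then $\Ga_\al(G)\ge\Ga_\al(\z)$ for all $0<\al\le\beta$. The same holds for strict inequality.
\item $\sum_{w\in W}x_w^2\le\sigma(\mu)R^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Every component $C$ of $G[\{k+1,\dots,n\}]$ has a vertex $w$ adjacent to one of the first $k$ vertices. Hence $(\mu I-A_C)\x|_C\ge x_ke_w$. Lemma~\ref{lem:res} and subadditivity give $\sum_{i>k}x_i\ge m_{n-k}x_k$, that is,
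\[ \sum_{i>k}x_i\ge\frac{m_{n-k}}{1+m_{n-k}}\sum_{i\ge k}x_i. \]
For $\z$ this is an equality when $k>q$. This proves \eqref{eq:ratio}, hence (a), and also $\x|_W\prec\rho$, which gives (c). In (b), $\Delta_k(\x,\z)/k$ is nondecreasing for $k\le q$. Together with \eqref{eq:ratio} this excludes $+,-$, so Lemma~\ref{lem:cross}(a) applies.
\end{proof}

Since $m_j$ decreases with $\mu$, \eqref{eq:ratio} also holds when $\x$ is replaced by a vector whose last $N$ entries are proportional to $\pi(\mu')$ with $3\le\mu'\le\mu$.

\begin{Lemma}\label{lem:head}
Suppose $\eps\ge0$, and evaluate $t,\pi,\sigma$ at $\la$.
\begin{enumerate}[(a)]
\item We have $R\ge|\pi|\sqrt{q\eps'(1-t^{-2})/\la}$ with $\eps'=\eps$. If $U$ is not a clique, this holds with $\eps'=\eps+2/(q+1)$.
\item $\Ga_2(G)\ge q+R$.
\item If $U$ is a clique, then $\Ga_2(G)\ge q+2R-\big(\sigma+\frac1{4q}\big)R^2$, and
\begin{equation}\label{eq:clique}
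(\la+1)x_u=q+\sum_{w\in W,\,w\sim u}x_w\quad(u\in U),\qquad \sum_{w\in W}d_wx_w=q\eps.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $T_U\ge q$ and $T_W$ be the sums of squares over $U$ and $W$.

(a) Let $E=\sum x_ux_w$, summed over the edges between $U$ and $W$. The eigenvalue equations give $(\la-\la_{G[U]})T_U\le E\le\la T_W$. Now use Lemma~\ref{lem:tail}(c), \eqref{eq:sigma} and $\la_{G[U]}\le q-1$. The largest eigenvalue of $K_q$ minus an edge is $q-1-\delta$, where $\delta^2-(q+1)\delta+2=0$, so $\delta\ge2/(q+1)$.

(b) By \eqref{eq:top}, the head entries lie between $x_q\le1$ and $h=1+R/q$. Expanding $\sum_U(h-x_u)(x_u-x_q)\ge0$ gives $T_U\le q+R(1-x_q)$. Since $T_W\le x_qR$, we get $T_U+T_W\le q+R=|\x|$.

(c) The first identity is the eigenvalue equation, and the second is its sum over $U$. The head entries thus lie in an interval of length at most $R/q$, so $T_U\le q+R^2/(4q)$. Finally, $\Ga_2(G)\ge2|\x|-T_U-T_W$.
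\end{proof}

\section{Cliques attached by a bridge}\label{sec:bridge}

\begin{Def}
We call $G$ a \emph{$q$-bridge graph} if its head $U$ is a clique and exactly one edge leaves $U$.
\end{Def}

Let $ow$ be that edge, with $o\in U$. By \eqref{eq:clique} we have $x_w=q\eps$, and the head of $\x$ agrees with the head of
\[ \z(\eps):=\Big(\frac{q}{q+\eps}\big(1+\eps,1^{q-1}\big),\ q\eps\,\pi(q-1+\eps)\Big). \]
The tail of $\x$ is $x_o$ times a column of the resolvent $B$ of $G[W]$. Lemma~\ref{lem:res} gives
\begin{equation}\label{eq:bridge}
\frac{\eps(q+\eps)}{1+\eps}=B_{ww}\ge g_N(\la),\qquad R\ge q\eps|\pi(\la)|.
\end{equation}
Hence $\x\prec\z(\eps)$ by Lemma~\ref{lem:tail}(a). Let $\eps_0$ be the value of $\eps$ for $L_q$, whose Perron vector is $\z(\eps_0)$. In the first inequality of \eqref{eq:bridge} the left side increases with $\eps$, the right side decreases, and equality characterizes $L_q$. So every other $q$-bridge graph has $\eps>\eps_0$, as is also known from \cite{SH}.

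Let $\tau=\tau_q>1$ solve $\tau+1/(\tau+1)=q-1$. The infinite kite $K_q+P_\infty$ has eigenvalue $\tau+1/\tau$ and Perron vector
\begin{equation}\label{eq:inf}
\Big(1,\ \frac{\tau}{q-1}\,1^{q-1},\ \tau^{-1},\ \tau^{-2},\dots\Big);
\end{equation}
see \cite[Section 7]{CH}. As $n\to\infty$, therefore,
\begin{equation}\label{eq:eps0}
\eps_0\nearrow\frac1{\tau_q(\tau_q+1)}<\frac1{q^2-q-2}.
\end{equation}

\begin{Prop}\label{prop:bridge}
Let $G\not\cong L_q$ be a $q$-bridge graph with $q\eps\le0.6$, and let $t_0=t(\la_{L_q})$. Then $\Ga_\al(G)>\Ga_\al(L_q)$ for all $\al\ge1/2$. The same holds for $\al<1/2$ provided that
\begin{equation}\label{eq:cond}
\eps<0.4\,(t_0-1/t_0)(1-t_0^{-\al}).
\end{equation}
\end{Prop}

\begin{proof}
First let $\al\le1/2$. Condition \eqref{eq:cond} is automatic for $\al=1/2$, as $\eps\le0.15$. We show that $\Ga_\al(\z(\eps))$ has positive derivative at every $\eps\ge\eps_0$ satisfying the hypotheses.

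Let $y_i=q\eps\pi_i$ and $S=|\z(\eps)|$, so that $q/S\ge0.8$. Let $H\le q$ be the sum of the $\al$-th powers of the head entries, and put $M=H+\sum y_i^\al$. Then
\[ \frac M\al\,\frac{d}{d\eps}\log\frac{M}{S^\al}=\frac{H'}\al+\sum_i\Big(y_i^\al-\frac MSy_i\Big)\Big(\frac1\eps+\partial_\mu\log\pi_i\Big). \]
Direct differentiation gives
\[ \frac{H'}\al=\frac{q^\al(q-1)}{(q+\eps)^{1+\al}}\big((1+\eps)^{\al-1}-1\big)\ge-\eps. \]
Since $y_0\le0.6$ and $y_i<1/4$ for $i\ge1$,
\[ \sum_i\Big(y_i^\al-\frac MSy_i\Big)\ge\frac qS\sum_i(y_i^\al-y_i)\ge0.16\,q\eps+0.4\sum_{i\ge1}y_i^\al. \]
After division by $\eps$, the first term outweighs $H'/\al$. By \eqref{eq:der} and \eqref{eq:cond}, the second covers the terms containing $\partial_\mu\log\pi_i$. The derivative is therefore positive.

For $\al>1/2$ we apply Lemma~\ref{lem:cross}(b) to $\z(\eps)$ and $\z(\eps_0)$. For $1\le k\le q$, the $k$-th normalized partial sum of $\z(\eps)$ is
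\[ \frac{k+\eps}{(1+\eps)(q+\eps)}\Big(1+\frac{\eps\, m_{N-1}}{1+\eps}\Big)^{-1}. \]
It decreases with $\eps$, because $|\partial_\mu m_j|\le0.73\,m_j$. So $\Delta_k>0$ for $k\le q$, and \eqref{eq:ratio} excludes $-,+$ afterwards.
\end{proof}

\section{Graphs with largest eigenvalue at least 4}\label{sec:large}

In this section $n>q\ge5$ and $0\le\eps\le1.04$. Thus $t=t(\la)\ge3.732$, $1-t^{-2}>0.928$ and $|\pi|<1/0.732$. We compare $G$ with $L_q$ through the vector
\[ F_\eps:=(1^q,b\,\pi(\la)),\qquad b=b(\eps):=\frac{1+3\eps/4}{q-1.4}. \]

\begin{Prop}\label{prop:GF}
Either $G$ is a $q$-bridge graph with $q\eps\le0.6$, or $\Ga_\al(G)\ge\Ga_\al(F_\eps)$ for all $0<\al\le2$.
\end{Prop}

\begin{proof}
Let $r=b|\pi|$. If $\eps\ge r$, then $\x\prec F_\eps$ by \eqref{eq:top} and Lemma~\ref{lem:tail}(a). Otherwise $\eps<r<1.367b$, which gives $\eps,r<0.54$ and $\sigma r\le b<0.39$. By Lemma~\ref{lem:tail}(b) we may assume that $\Ga_2(G)<\Ga_2(F_\eps)$. The identity $S^2/T=2S-T+(S-T)^2/T$ gives
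\[ \Ga_2(F_\eps)\le q+2r-\sigma r^2+r^2/q\le q+2r. \]
Hence $R<2r$ by Lemma~\ref{lem:head}(b). On the other hand,
\[ 4b^2\le\frac4{(q-1.4)^2}+0.6\,\eps\le0.928\Big(\frac2{q+1}+\eps\Big), \]
so Lemma~\ref{lem:head}(a) shows that $U$ is a clique.

The bound in Lemma~\ref{lem:head}(c) increases with $R$ on $[0,2r]$. At $R=8r/7$ it exceeds $\Ga_2(F_\eps)$ by at least
\[ r\Big(\frac27-\frac{15}{49}\sigma r-\frac{65r}{49q}\Big)>0. \]
Therefore $R/|\pi|<8b/7$.

For $0.11\le\eps\le0.54$ we have $0.928\,q\eps/\la>(8b/7)^2$. Indeed, the ratio of the two sides increases with $q$, the left side is concave in $\eps$ and the right side is convex, so it suffices to check the two endpoints for $q=5$. By Lemma~\ref{lem:head}(a), then, $\eps<0.11$.

If two edges left $U$, then \eqref{eq:clique} and the eigenvalue equations on $W$ would give $\la R\ge2q/(\la+1)$, whence
\[ \frac R{|\pi|}\ge\frac{1.464\,q}{(q-0.89)(q+0.11)}>\frac{1.24}{q-1.4}>\frac{8b}7. \]
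So $G$ is a $q$-bridge graph, and $q\eps<8b/7<0.6$ by \eqref{eq:bridge}.
\end{proof}

\begin{Prop}\label{prop:FL}
$\Ga_\al(F_\eps)>\Ga_\al(L_q)$ for all $\al\ge1/2$.
\end{Prop}

\begin{proof}
Let $b_0=b(0)$ and $t_0=t(q-1)$. By \eqref{eq:eps0} we have $b_0>q\eps_0$, so $F_0\prec\Lb_q$ by \eqref{eq:ratio}. The sign of $\Delta_k(F_\eps,F_0)$ is constant for $k\le q$, and \eqref{eq:ratio} excludes $-,+$. By Lemma~\ref{lem:cross}(b) it suffices to prove $\Ga_{1/2}(F_\eps)\ge\Ga_{1/2}(F_0)$.

With $u=\sqrt t$, the derivative of $(u-1)^2$ with respect to $\la$ is $u^3/((u+1)(u^2+1))$. For $q\ge6$ this is below $1$, while $(\sqrt{t_0}-1)^2>1.4$. For $q=5$ it is below $0.6$, while $(\sqrt{t_0}-1)^2>0.86$. In both cases $(\sqrt t-1)^2\le(1+3\eps/4)(\sqrt{t_0}-1)^2$, that is,
\[ \sum_{i\ge1}\big(\sqrt b\,t^{-i/2}-\sqrt{b_0}\,t_0^{-i/2}\big)\ge0. \]
Let $M_\eps$ be the sum of the square roots of the entries of $F_\eps$, and let $S_\eps=|F_\eps|$. By \eqref{eq:omega}, and \eqref{eq:abel} with $a_i=\sqrt{\omega_i(t_0)}$, we get $M_\eps-M_0\ge\sqrt b-\sqrt{b_0}$. Moreover,
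\[ S_\eps-S_0\le1.37(b-b_0),\qquad \sqrt b+\sqrt{b_0}\le1.24,\qquad
\kappa:=\frac{M_0}{S_0}\le\frac{q+2.074\sqrt{b_0}}{q+b_0}\le1.17. \]
As $1.37\cdot1.24\cdot1.17<2$, we conclude that
\[ M_\eps^2/S_\eps\ge2\kappa M_\eps-\kappa^2S_\eps\ge2\kappa M_0-\kappa^2S_0=M_0^2/S_0. \qedhere \]
\end{proof}

\section{Graphs with small largest eigenvalue}\label{sec:four}

In this section $q=4$. Our goal is the following.

\begin{Prop}\label{prop:four}
If $n\ge6$, $\la\le4.06$ and $G\not\cong L_4$, then $\Ga_\al(G)>\Ga_\al(L_4)$ for $1/2\le\al\le2$.
\end{Prop}

We first put Theorem~\ref{thm:CH}(a) in the form we need.

\begin{Lemma}\label{lem:525}
Suppose that $n\ge8$, $\la\le3.28$ and $\Ga_2(G)<5.25$, or that $n=7$ and $\Ga_2(G)<5.18$. Then $G$ is a $4$-bridge graph with $4\eps\le0.6$.
\end{Lemma}

\begin{proof}
Take $C$ and $o$ from Theorem~\ref{thm:CH}(a). The other three vertices of $C$ have weight $x_o/(1+\eps)$, and the identity in \eqref{eq:bridge} holds for the resolvent of $G-C$. If $n=7$, comparison with a triangle gives $B_{ww}\le1/2$, so $\eps<0.14$. In all cases $\eps\le0.28$.

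Suppose some $v\notin C$ has $x_v\ge x_o/(1+\eps)$. Its closed neighborhood has weight $(4+\eps)x_v$ and avoids $C\setminus\{o\}$. Then $\Ga_2(G)\ge(7+\eps)/(1+\eps)>5.6$ by \eqref{eq:top}, a contradiction. So $U=C$. For $n\ge8$ and $b=4\eps$ we have
\[ \Ga_2(G)\ge\Ga_2(\z(\eps))\ge\frac{(4+1.48b)^2}{4.06+1.18b^2}, \]
and this exceeds $5.3$ for $0.6\le b\le1.12$.
\end{proof}

The remaining graphs will be compared with vectors of the form
\[ Z=Z(w,c,\mu):=(1,1,1,w,\,c\rho(\mu)),\qquad \tfrac12\le w\le1,\quad c\rho_0\le1,\quad \mu\ge3.1,\quad |Z|\ge4. \]
With $t=t(\mu)$, $S=3+w+c$ and $m_3=(\mu+1)/(\mu^2-2)$, put
\begin{gather*}
A=\frac{S^2}{3+w^2+c^2\big/\big((1-t^{-2})(1+m_3)^2\big)},\\
A_j=\frac1S\Big(3+\sqrt w+\sqrt{c(1-1/t)}\sum_{i=0}^jt^{-i/2}\Big)^2\qquad(j=1,\infty).
\end{gather*}

\begin{Lemma}\label{lem:Z}
Let $n\ge8$.
\begin{enumerate}[(a)]
\item The signs of $\Delta_k(Z,\Lb_4)$ contain no $+,-,+$, and $\Ga_2(\Lb_4)<5.11$.
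\item If $A\ge5.11$, $A_1\ge5.45$ and $A_\infty\ge6.78$, then $\Ga_\al(Z)>\Ga_\al(\Lb_4)$ for $1/2\le\al\le2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The equality case of \eqref{eq:bridge} for $N=4$, together with \eqref{eq:eps0}, gives $0.392<4\eps_0<0.39231$. Hence $t_0=t(\la_{L_4})>2.7319$ and $4.6034<|\Lb_4|<4.619$. By \eqref{eq:sigma}, $\Ga_2(\Lb_4)<5.11$.

Sorting $Z$ can only exchange its fourth and fifth entries. For $k\le4$ there is no $+,-$, because $\Delta_k/k$ is nondecreasing. For $k\ge5$ there is no $-,+$, by \eqref{eq:ratio}. This proves (a).

For (b), note that $\Ga_2(Z)\ge A$ by \eqref{eq:sigma}. By Lemma~\ref{lem:cross}(c) it remains to treat $\al=1/2$. Put
\[ c_i=\sqrt{\frac{c(1-1/t)}S}\,t^{-i/2}-\sqrt{\frac{0.39231}{4.6034}}\,t_0^{-i/2},\qquad
C=\frac{3+\sqrt w}{\sqrt S}-\frac4{\sqrt{4.6034}}+c_0. \]
By \eqref{eq:omega},
\[ \sqrt{\Ga_{1/2}(Z)}-\sqrt{\Ga_{1/2}(\Lb_4)}\ge C+\sum_{i\ge1}\sqrt{\omega_i(t_0)}\,c_i. \]
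We have $C+c_1\ge\sqrt{A_1}-2.333$ and $C+\sum_{i\ge1}c_i\ge\sqrt{A_\infty}-2.60343$. Both exceed $0.0004$. Also $c_1<0.303$, and $1-\sqrt{\omega_1(t_0)}<0.00121$ since $\omega_1(t_0)\ge1-t_0^{-6}$. By \eqref{eq:abel} the difference is at least $0.0004-0.303\cdot0.00121>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Let $n\ge8$. Every row of the following table satisfies Lemma~\ref{lem:Z}(b). The last three columns are lower bounds.
\[
\begin{array}{cc|cc|ccc}
\ell&\mu&w&c&A&A_1&A_\infty\\ \hline
 &3.28&1&0.730&5.23&5.49&6.785\\
3.28&3.34&0.554&0.726&5.117&5.47&6.784\\
3.34&3.45&0.553&0.787&5.18&5.50&6.785\\
3.45&3.60&0.566&0.884&5.28&5.54&6.795\\
3.60&3.80&0.605&0.995&5.38&5.59&6.783\\
3.80&3.95&0.679&1.121&5.49&5.63&6.796\\
3.95&4.06&0.745&1.205&5.55&5.65&6.792
\end{array}
\]
Suppose $\la\le3.28$. If $\Ga_2(G)<5.25$, apply Lemma~\ref{lem:525} and Proposition~\ref{prop:bridge}. Otherwise apply Lemma~\ref{lem:tail}(b) to the vector $Z$ of the first row, for which $\Ga_2(Z)<5.25$ by \eqref{eq:sigma}.

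Now suppose $\ell\le\la\le\mu$ for one of the other rows. By Lemma~\ref{lem:head}(a),
\[ R\ge r(\la):=\big(1+m_3(\la)\big)\sqrt{4(\la-3)\big(1-t(\la)^{-2}\big)/\la}. \]
The function $r$ increases on $(3,4.06]$: the logarithmic derivative of the square root exceeds $0.34$, and that of $1+m_3$ is at least $-0.28$ by \eqref{eq:der}. In each row $3+w+c=\ell+1$ and $4c/(3+w)\le r(\ell)$. By \eqref{eq:top} and Lemma~\ref{lem:tail}(a) we get $\x\prec Z$, and we are done.

For $n=6,7$ let $F=(1^4,0.55\,\pi(4.06))$. Direct evaluation gives the following rounded values.
\[
\begin{array}{c|ccc}
n&\Ga_2(F)&\Ga_{1/2}(F)&\Ga_{1/2}(\Lb_4)\\ \hline
6&5.081&5.572&5.486\\
7&5.173&5.961&5.940
\end{array}
\]
As in Proposition~\ref{prop:FL}, Lemma~\ref{lem:cross}(b) gives $\Ga_\al(F)>\Ga_\al(\Lb_4)$ for $\al\ge1/2$. By Lemma~\ref{lem:tail}(b) we may thus assume $\Ga_2(G)<\Ga_2(F)$. For $n=7$ we finish by Lemma~\ref{lem:525} and Proposition~\ref{prop:bridge}.

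For $n=6$, $G$ is one of the four graphs of Theorem~\ref{thm:CH}(b). They are identified by their values of $\Ga_2$:
\begin{itemize}
\item $K_3+P_3$, with $4.895$;
\item a triangle with pendant paths $P_1$ and $P_2$ at different vertices, with $5.024$;
\item $K_4$ minus an edge, with a pendant $P_2$ at a vertex of degree $2$ or $3$, with $4.956$ and $5.042$.
\end{itemize}
All four have $\la<3$, and $\Ga_2(\Lb_4)<4.89$. So Lemma~\ref{lem:tail}(b) applies with $\z=\Lb_4$.
\end{proof}

\section{Estimates for small orders}\label{sec:small}

Fix $0<\al<1/2$. We now consider sequences of graphs with $n\to\infty$, $q$ fixed, $\la_G<q$ and $\la_G$ convergent. We write $\gtrsim$ for an inequality that holds up to $o(1)$. When the limit of $\la_G$ is at least $q-1$, the symbols $\la,\eps,t$ denote limiting values.

By \eqref{eq:omega}, $\rho$ converges to the geometric distribution $\rho^\infty$ with ratio $1/t$. Dominated convergence lets us pass to the limit in $\Ga_\al$ for all our comparison vectors. Put $\gamma_q=\Ga_\al(K_q+P_\infty)$.

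\begin{Lemma}\label{lem:ray}
Suppose $q-1\le\la_G<q$, and let $\xi=q/(t(t+1))$.
\begin{enumerate}[(a)]
\item $|\x|/x_1\gtrsim t^2/(t-1)$.
\item If $U$ is a clique, then $R\gtrsim q\eps/(q-1)+\xi$.
\item If $q\ge5$, then $t(R-\eps)\gtrsim1.39+0.21\eps$, unless $G$ is a $q$-bridge graph and $q\eps\le1.6/t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The degrees are at most $\la_G^2$, so there are geodesics of length tending to infinity that lead away from vertex $1$, and likewise from $U$. Along any path $v_0v_1\dots v_k$, backward induction gives $x_{v_{i+1}}\ge g_{k-i}x_{v_i}$, and $g_j\to1/t$. Hence $|\x|/x_1\gtrsim\la+1+\sum_{i\ge2}t^{-i}=t^2/(t-1)$, which is (a).

Let $U$ be a clique. Then $d_w\le q-1$ for all $w\in W$, since $\la_G<q$. Let $v$ be the first tail vertex on a long geodesic leading away from $U$, and put $d=d_v$. The later vertices have no neighbors in $U$, and their total weight is $\gtrsim x_v/(t-1)\ge x_v/(q-1)$. By \eqref{eq:clique}, $tx_v\gtrsim d(q+x_v)/(\la+1)$, so $x_v\gtrsim d\xi$. This proves (b), because
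\[ R\gtrsim\frac{q\eps-dx_v}{q-1}+\frac{qx_v}{q-1}\gtrsim\frac{q\eps}{q-1}+\frac{d(q-d)}{q-1}\,\xi. \]

For (c) we distinguish four cases.

\emph{$U$ is not a clique.} Lemma~\ref{lem:head}(a) gives $R^2\gtrsim(\eps+\frac2{q+1})(1+\frac2{t-1})$. By $\eps\le1$ and the Cauchy--Schwarz inequality, $R-\eps\gtrsim2/\sqrt{(q+1)(t-1)}$. This is at least $1.6/t$, because $t^2/(t-1)\ge q$.

\emph{$G$ is a $q$-bridge graph.} Then \eqref{eq:bridge} gives $R-\eps\gtrsim q\eps$.

\emph{$U$ is a clique and $\eps\ge2/3$.} Then $q-1\le t\le\la$, and (b) gives $t(R-\eps)\gtrsim\eps+q/(q+\eps)\ge1+0.8\eps$, which suffices.

\emph{$U$ is a clique left by at least two edges, and $\eps\le2/3$.} In the sum $q(R-\eps)=\sum_w(q-d_w)x_w$, the geodesic contributes $\gtrsim d\big(q-d+\frac q{q-1}\big)\xi$. For $2\le d\le q-1$ this is at least $1.7q\xi$. For $d=1$ it is at least $q\xi$, and some other vertex $w$ has $d_w\ge1$. That vertex has $x_w\gtrsim d_wq/(\la(\la+1))\ge0.88\,d_w\xi$, so it contributes $\gtrsim0.7q\xi$. As $t+1\le q+2/3-1/q$, we get $t(R-\eps)\gtrsim1.7q/(t+1)>1.55$.
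\end{proof}

Next we interpolate between consecutive kites. For $\tau_q\le t\le\tau_{q+1}$ let $Y(t)$ be the vector of total sum $t^2/(t-1)$ that consists of $q$ equal entries with sum $q-1/(t+1)$, followed by a multiple of $\rho^\infty$. By \eqref{eq:inf}, $Y(\tau_{q+1})$ is the Perron vector of $K_{q+1}+P_\infty$, and $Y(\tau_q)$ is that of $K_q+P_\infty$ with the clique entries averaged.

\begin{Lemma}\label{lem:interp}
If $q\ge5$, then $\Ga_\al(Y(t))\ge\min(\gamma_q,\gamma_{q+1})$ on $[\tau_q,\tau_{q+1}]$.
\end{Lemma}

\begin{proof}
With $s=1/t<0.264$ we have $\Ga_\al(Y)^{1-\al}=q^{1-\al}(1-P)^\al+P^\al V$, where
\[ P=1-qs(1-s)+\frac{s^2(1-s)}{1+s},\qquad V=\frac{(1-s)^\al}{1-s^\al}. \]
Both are log-concave in $s$. For $P$ this follows from $P'<-2$, $P''\le2q+2$ and $0<P\le1/\tau_{q+1}<1/(q-0.2)$. For $V$ we have
\[ \frac{(\log V)''}\al=\frac{s^{\al-2}(s^\al+\al-1)}{(1-s^\al)^2}-\frac1{(1-s)^2}. \]
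If $s\le1/4$ or $\al\le0.4$, then $s^\al+\al-1\le0$ by convexity in $\al$. Otherwise the first term is at most $9.4\cdot0.014/0.17<1$.

Let $K=\min(\gamma_q,\gamma_{q+1})^{1-\al}\ge q^{1-\al}$. The function $f(p)=p^{-\al}\big(K-q^{1-\al}(1-p)^\al\big)$ is a sum of powers of $p$ with nonnegative coefficients, so $\log f$ is convex in $\log p$. We have $V\ge f(P)$ at the two endpoints $s_0,s_1$. For $s=\theta s_0+(1-\theta)s_1$ put $p=P(s_0)^\theta P(s_1)^{1-\theta}\le P(s)$. Then $V(s)\ge f(p)$, that is,
\[ q^{1-\al}(1-p)^\al+p^\al V(s)\ge K. \]
The left side increases with $p$ as long as $qp/(1-p)\le\Ga_\al(\rho^\infty)$. We may therefore replace $p$ by $P(s)$, since
\[ \frac{qP}{1-P}\le\frac q{\tau_{q+1}-1}\le\frac{t+1}{t-1}=\Ga_2(\rho^\infty). \qedhere \]
\end{proof}

\begin{Prop}\label{prop:smallq}
Let $q\ge5$ and $q-1\le\la_G<q$. Unless infinitely many of the graphs are $q$-bridge graphs and $q\eps\le1.6/t$, we have $\liminf\Ga_\al(G)>\min(\gamma_q,\gamma_{q+1})$.
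\end{Prop}

\begin{proof}
If $t\le\tau_q$, then $q\eps\le1.6/t$, so we may assume that $G$ is not a $q$-bridge graph. Apply Proposition~\ref{prop:GF}. The limit of $F_\eps$ is majorized by $Y(\tau_q)$, because its tail is heavier by \eqref{eq:eps0} and decays no faster. Since $\Ga_\al(Y(\tau_q))>\gamma_q$, we are done.

Let $t>\tau_q>3.79$. Put $d=1/(t+1)$, $D=6d/5$, $a=D+1/(t(t-1))$ and $c=\eps+a$. The vector
\[ Z=(1^{q-1},1-D,c\rho^\infty) \]
has sum $t^2/(t-1)$. From $ta\le1.31$ and $tD/(q-D)\le0.21$ we get
\[ t\Big(\frac{qc}{q-D}-\eps\Big)\le1.39+0.21\eps. \]
By Lemma~\ref{lem:ray}(a),(c) and Lemma~\ref{lem:tail}(a), $\x$ is majorized by vectors converging to $Z$. Thus $\liminf\Ga_\al(G)\ge\Ga_\al(Z)$.

By Lemma~\ref{lem:interp} it remains to show that $Z$ has a larger sum of $\al$-th powers than $Y(t)$, whose tail is $(c-d/5)\rho^\infty$. The binomial series gives $(1-D)^\al\ge1-\al D-0.62\,\al(1-\al)D^2$. Put $X=\Ga_\al(\rho^\infty)/c$. By concavity of $u^\al$ and Bernoulli's inequality, the difference of the two power sums is at least
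\[ \frac{\al d}5\big(X^{1-\al}-1\big)-0.62\,\al(1-\al)D^2\ge\frac{2\al(1-\al)d}5\big(\sqrt X-1-2.24\,d\big). \]
As $\eps\le1$,
\[ c\Big(1-\frac1t\Big)\le1+\frac{(t-1)(t-5)}{5t^2(t+1)}\le1+\frac d5. \]
Using $\Ga_\al(\rho^\infty)\ge\Ga_{1/2}(\rho^\infty)$ and $t^{-1/2}\ge2.46\,d$, we get
$\sqrt X\ge(1+t^{-1/2})(1-d/10)\ge1+2.3\,d$.
The difference is therefore positive.
\end{proof}

For $q=4$ we compare directly at the order $0.41$, which is close to the point where $\gamma_4=\gamma_5$. The limits of $\Ga_{0.41}$ for $\Lb_4$, $L_4$ and $\Lb_5$ are, rounded,
\begin{equation}\label{eq:41}
7.232,\qquad7.230,\qquad7.226.
\end{equation}

\begin{Prop}\label{prop:small4}
Let $n$ be large and $\la_G<4$. Unless $G$ is a $4$-bridge graph with $4\eps\le0.6$, we have $\Ga_\al(G)>\min(\Ga_\al(L_4),\Ga_\al(L_5))$.
\end{Prop}

\begin{proof}
Consider the following vectors $Z(w,c,\mu)$. Each has $\lim\Ga_2(Z)>5.2$, and the last column is a lower bound for $\lim\Ga_{0.41}(Z)$.
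\[
\begin{array}{cc|cc|c}
\ell&\mu&w&c&\Ga_{0.41}\\ \hline
 &3.26&1&0.728&7.241\\
3.26&3.35&0.693&0.745&7.239\\
3.35&3.48&0.676&0.838&7.242\\
3.48&3.62&0.679&0.947&7.241\\
3.62&3.73&0.704&1.045&7.242\\
3.73&3.83&0.705&1.144&7.242\\
3.83&3.93&0.691&1.249&7.240\\
3.93&4.00&0.677&1.355&7.248
\end{array}
\]
We claim that $\Ga_\beta(G)\ge\Ga_\beta(Z)$ for all $\beta\le2$, where $Z$ is taken from a row with $\ell\le\la_G\le\mu$. In the first row $\Ga_2(Z)<5.25$, so the claim follows from Lemmas~\ref{lem:525} and~\ref{lem:tail}(b).

In the other rows $3+w+c<t(\ell)^2/(t(\ell)-1)$. By Lemma~\ref{lem:ray}(a) and Lemma~\ref{lem:tail}(a), we have $\x\prec Z$ as soon as $R\ge4c/(3+w)$. For $\ell<3.73$ we use the bound
\[ R\gtrsim\sqrt{\frac{4\eps}\la\cdot\frac{t+1}{t-1}} \]
from Lemma~\ref{lem:head}(a). For $\ell\ge3.73$ we use Lemma~\ref{lem:ray}(b) if $U$ is a clique, and otherwise the displayed bound with $\eps+0.4$ in place of $\eps$. Each bound increases with $\la$ where it is used, and exceeds $4c/(3+w)$ at $\la=\ell$. This proves the claim.

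If $\al\ge0.41$, then $\Ga_\al(Z)>\Ga_\al(\Lb_4)$ by \eqref{eq:41}, Lemma~\ref{lem:Z}(a) and Lemma~\ref{lem:cross}(c). If $\al\le0.41$, apply Lemma~\ref{lem:tail}(b) with $\z=\Lb_5$ and $\beta=0.41$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Fix $n$ and use downward induction on $q$. For $q=n$ the only graph is $K_n$. Let $q<n$ and $G\not\cong L_q$. If $q-1\le\la\le q+0.04$, then $\Ga_\al(G)>\Ga_\al(L_q)$ by Propositions~\ref{prop:bridge}, \ref{prop:GF} and~\ref{prop:FL}. By \eqref{eq:eps0} this case includes $G=L_{q+1}$. For larger $\la$, induction gives $\Ga_\al(G)\ge\Ga_\al(L_{q+1})>\Ga_\al(L_q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:four} covers $\la\le4.06$, which includes $L_5$ by \eqref{eq:eps0}. For larger $\la$, Theorem~\ref{thm:q} gives $\Ga_\al(G)\ge\Ga_\al(L_5)>\Ga_\al(L_4)$.
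\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose that for infinitely many $n$ some minimizer $G$ is not a kite $L_q$ with $q\ge4$. Since $\la_G+1\le\Ga_\al(G)\le\Ga_\al(L_4)=O(1)$, we may assume that $\la_G$ converges and that $q=\max(4,\lfloor\la_G\rfloor+1)$ is constant. By Propositions~\ref{prop:smallq} and~\ref{prop:small4}, we may further assume that every $G$ is a $q$-bridge graph, so that $t\ge\tau_q$. For $q=4$ each graph has $4\eps\le0.6$, and for $q\ge5$ the limit satisfies $q\eps\le1.6/\tau_q$. We will verify \eqref{eq:cond}, so that Proposition~\ref{prop:bridge} contradicts minimality.

Put $b=q\eps$, $b_1=q/\tau_{q+1}$ and $Q(u)=1/(1-u^{-\al})$. Let $\z$ be the limit of $\z(\eps)$, and let $\y=(1^q,b_1,b_1/\tau_{q+1},\dots)$ be the Perron vector of $K_{q+1}+P_\infty$. By minimality, $\Ga_\al(\z)\le\Ga_\al(\y)$. Our bounds on $b$ give $(1+\eps/q)|\z|<|\y|$. So after normalization each head entry of $\z$ exceeds the corresponding entry of $\y$, and comparing the tails yields $b^\al Q(t)\le b_1^\al Q(\tau_{q+1})$.

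The derivative of $\log Q(u)$ with respect to $\log u$ is $-\al(Q(u)-1)$. Hence
\[ \big(Q(\tau_{q+1})-1\big)\log(\tau_{q+1}/t)\le\log(b_1/b). \]
As $Q(u)\log u$ is increasing, it follows that
\[ Q(\tau_q)\le\frac{\log\tau_{q+1}}{\log\tau_q}\Big(1+\frac{\log(b_1/b)}{\log(\tau_{q+1}/t)}\Big). \]
We need $Q(\tau_q)<0.4(\tau_q-1/\tau_q)/\eps$.

For $q=4$ we have $b>0.392$ and $t<2.792$. So $Q(\tau_4)<5.7$, while the required bound exceeds $6.3$. For $q\ge5$ we have $b_1/b\le q$, $t\le q-1$, $\tau_{q+1}\ge q-0.2$ and $\tau_q\ge q-1.21$. Therefore
\[ Q(\tau_q)\le1.21\,(1+1.25\,q\log q)<\frac{q(\tau_q^2-1)}4\le\frac{0.4(\tau_q-1/\tau_q)}\eps. \]
Thus \eqref{eq:cond} holds for large $n$, which is the desired contradiction.

Finally, let $\al\le0.41$. By \eqref{eq:41} and Lemma~\ref{lem:tail}(b), $\Ga_\al(L_4)>\Ga_\al(\Lb_5)>\Ga_\al(L_5)$ for large $n$. So $L_4$ is not a minimizer.
\end{proof}

\end{document}
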